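\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ef}{\mathbb E}
\newcommand{\Pf}{\mathbb P}
\newcommand{\Rf}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tr}{^{\top}}

\title{Asymptotic theory with state-dependent diversification:\\
maximum likelihood from a single tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State-dependent speciation and extinction models are multitype birth--death processes used to ask whether a trait affects the diversification of species. They are fitted by maximum likelihood to one tree of living species, on which neither extinct lineages nor ancestral states are seen. Whether this estimator is even consistent has been an open question. We show that it is asymptotically normal at rate $N^{-1/2}$, where $N$ is the number of tips, that the observed information gives valid standard errors, and that likelihood ratio tests have their usual chi-squared limits. The result allows extinction, incomplete sampling and hidden states, provided that no two states can be lumped together. No mixing condition is needed: the rate is the same on both sides of the Kesten--Stigum threshold. The proof cuts the tree into disjoint subtrees near the tips. These subtrees provide conditionally independent contrasts, and we show that they carry almost all of the Fisher information. The theory also covers Markov models for a discrete trait on a birth--death tree.
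\end{abstract}

\section{Introduction and overview of main results}

\subsection{Motivation}
Biologists often ask whether a trait changes the rates at which species split and go extinct, and they usually have a single tree of living species with which to answer. For instance, Goldberg et al.\ (2010) used a phylogeny of the nightshade family to conclude that self-incompatible plants diversify faster than self-compatible ones. The standard tools are the binary-state speciation and extinction model (BiSSE) of Maddison, Midford and Otto (2007) and its extensions, known together as SSE models. Their rates are estimated by maximum likelihood (ML) and compared with likelihood ratio tests.

The reliability of these analyses is much debated. Extinction rates are hard to estimate without fossils [Rabosky (2010)], simulations show low power on trees of moderate size [Davis, Midford and Maddison (2013)], and rates that vary freely with time cannot be recovered from a tree of any size [Louca and Pennell (2020)]. Classical theory does not settle the matter, because the whole tree is a single observation. We answer here the most basic question: if an SSE model is correct and the tree is large, are the ML estimates, their standard errors and the tests valid?

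\subsection{State-dependent diversification}\label{sec:model}
Each lineage is in one of $m$ states. Independently of the others, a lineage in state $i$ splits into two lineages in state $i$ at rate $\lambda_i$, dies at rate $\mu_i$, and moves to state $j\ne i$ at rate $q_{ij}$. We write $Q$ for the generator with off-diagonal entries $q_{ij}$. Time is measured as age before the present, and the process starts from one lineage at age $T$. A present-day species in state $i$ is sampled with known probability $\rho_i\in(0,1]$, in which case we record a label $\ell(i)$. The observation $Y$ is the \emph{reconstructed tree}. It consists of the branches that have sampled descendants, with the ages of the nodes and the labels of the $N$ tips.

When $\ell$ is one-to-one, this is BiSSE or its multistate version [FitzJohn, Maddison and Otto (2009), FitzJohn (2012)]. When several states share a label, it is the hidden-state model of Beaulieu and O'Meara (2016). When $\ell$ is constant, no trait is observed at all.

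We let the rates $(\lambda_i,\mu_i,q_{ij})$ be a one-to-one affine function of a parameter $\theta$, so that they may be tied together or fixed. The parameter ranges over a compact set $\Theta\subset\Rf^d$ on which all rates are nonnegative. Let $P_{\theta,i,T}$ be the law of $Y$ given that the first lineage, or \emph{root}, is in state $i$ and that $N\ge1$. Its density $f_{\theta,i,T}$ is recalled in Appendix~\ref{app:A}. The likelihood is
\begin{equation}\label{eq:lik}
L_T(\theta)=\sum_{i=1}^m\nu_i f_{\theta,i,T}(Y),
\end{equation}
where the root weights $\nu_i>0$ are fixed and sum to one. They need not describe the true root state. The ML estimator $\hat\theta$ is any measurable maximizer of $L_T$ over $\Theta$.

The mean population evolves according to the matrix $M=\diag(\lambda-\mu)+Q$, whose largest real eigenvalue we call $r(\theta)$. The law of $Y$ depends on the rates and on $\rho$ only through
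\begin{equation}\label{eq:canon}
\beta_i=\lambda_i\rho_i\qquad\text{and}\qquad A_{ij}=M_{ij}\rho_j/\rho_i .
\end{equation}
This is why $\rho$ is taken as known, as it must be already for $m=1$ [Stadler (2009)]. For fixed $\rho$, the map from the rates to $(\beta,A)$ is linear and one-to-one.

\subsection{Main results and link to independent contrasts}
To our knowledge, the ML estimator has not been proved consistent for BiSSE or for any of its extensions. The closest result is due to Dragomir, Allman and Rhodes (2024), who showed that generic parameters are identifiable from one large tree when there is no extinction. Popovic and Rivas (2016) used counts of cherries for inference in multitype pure-birth trees. For the likelihood itself, Ho et al.\ (2020) proved consistency in the symmetric two-state model, which has one parameter and a trait with no effect on the tree. Their result covers many tree shapes, but their bound on the error decreases more slowly than $N^{-1/20}$.

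We start from an idea of Ho and An\'e (2013), who studied a Gaussian trait on a tree. They discarded most of the data and kept only differences between pairs of tips joined by nonintersecting paths. These contrasts, a version of those of Felsenstein (1985), are independent and free of the ancestral values. Their contributions to the divergence between two models therefore add up. An SSE model offers no difference that cancels the ancestral state. We replace each path by a whole subtree near the tips, and each difference by a function of that subtree whose mean has the same sign for all ancestral states.

In Section~\ref{sec:micro}, we show that such contrasts exist and that they separate two parameter values with error $\exp(-cn|\theta-\theta_0|^2)$ on $n$ subtrees. In Section~\ref{sec:rates}, we prove a converse: tall enough subtrees hold almost all of the Fisher information in the tree. Together these facts give our main result, Theorem~\ref{thm:main}. As $T\to\infty$, the vector $\sqrt N(\hat\theta-\theta_0)$ is asymptotically normal, the observed information is consistent, and Wilks' theorem holds. Besides the usual interior-point and labelling conditions, we only ask that the true process be irreducible and supercritical, with positive speciation rates and no states that can be lumped.

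\subsection{Other branching models in statistics}
Likelihood theory for branching processes is well developed when states are observed throughout the genealogy; see, for example, Maaouia and Touati (2005). Weibel (2024) treated hidden Markov models on the complete binary tree with a noisy observation at every node. His proof of asymptotic normality requires a mixing rate below $1/2$, and he asked whether such a condition is needed in that model.

Some condition of this kind might be expected here too. Suppose that $M$ has a second eigenvalue with real part above $r(\theta)/2$, the Kesten--Stigum threshold. Then the tips remember the root, and the state frequencies converge more slowly than $N^{-1/2}$ [Janson (2004)]. The ML estimator of an Ornstein--Uhlenbeck mean slows down in a similar way [An\'e, Ho and Roch (2017)]. Theorem~\ref{thm:main} shows that the ML estimator of SSE rates has no such transition.

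Several general tools are borrowed. Tests between convex sets of laws go back to Le Cam (1973), and our control of the likelihood ratio process follows the scheme of Ibragimov and Has'minskii (1981). The passage from augmented to observed data is in the spirit of Le Cam and Yang (1988). Jiang (2013) used a well-chosen subset of the data to prove consistency of the full ML estimator in mixed models.

\section{Microergodicity under state-dependent diversification}\label{sec:micro}
A feature of a model is microergodic if different values of it give orthogonal laws in the limit [Stein (1999)]. Our trees are not nested as $T$ grows, so we take this to mean that the total variation distance between the laws tends to one. Consistent estimation is impossible without this property.

\subsection{Tests based on independent contrasts}
Cut the tree at age $h\le T$. Let $N(h)$ be the number of branches that are cut, so that $N(0)=N$. For each such branch $b$, let $X_b$ be its state at age $h$ and $Y_b$ the subtree below it. The count $N(h)$ and the subtrees are observed, but the states are not. Given the tree and its states at all ages from $h$ to $T$, the subtrees are independent and $Y_b$ has law $P_{\theta,X_b,h}$.

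We first take $h=1$. For two sets of rates $\theta$ and $\theta'$, define
\[
\sep(\theta,\theta')=\min_{\pi,\pi'}\Big\|\sum_i\pi_iP_{\theta,i,1}-\sum_i\pi'_iP_{\theta',i,1}\Big\|_{\rm TV},
\]
where $\pi$ and $\pi'$ are probability vectors and $\|\cdot\|_{\rm TV}$ is half the $L^1$ norm. Below, integrals of likelihoods are taken over the observed tree.

\begin{lemma}\label{lem:contrast}
For any nonnegative rates $\theta,\theta'$, any $T>1$ and any $n>0$,
\[
\int_{N(1)\ge n}\min\{L_T(\theta),L_T(\theta')\}\le2\exp\{-n\sep(\theta,\theta')^2/2\}.
\]
\end{lemma}

\begin{proof}
Let $s=\sep(\theta,\theta')$. Apply the Hahn--Banach theorem in $L^1$ to the two convex hulls. It gives a function $\varphi$ with values in $[0,1]$ and a number $c_0$ such that $\varphi-c_0$ has mean at most $-s/2$ under every $P_{\theta,i,1}$, and at least $s/2$ under every $P_{\theta',i,1}$. We call $C_b=\varphi(Y_b)-c_0$ a \emph{contrast}. Given the part of the process older than $1$, the contrasts are independent, whatever the states $X_b$. By Hoeffding's inequality, the event $\{N(1)\ge n,\ \sum_bC_b\ge0\}$ has probability at most $e^{-ns^2/2}$ under $\theta$. The same bound holds for $\{N(1)\ge n,\ \sum_bC_b<0\}$ under $\theta'$. Bound the minimum by $L_T(\theta)$ on the first event and by $L_T(\theta')$ on the second.
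\end{proof}

\subsection{Conditions on the true parameter}
A partition of the states is a \emph{lumping} if the label $\ell(i)$, the rate $\beta_i$ and the sums $\sum_{j\in B}A_{ij}$, one for each block $B$, are the same for all states $i$ in the same block. A parameter is \emph{reduced} if its only lumping is the partition into singletons. One parameter is a \emph{relabelling} of another if their pairs $(\beta,A)$ differ by a permutation of the states that preserves $\ell$. We use two conditions on the true value $\theta_0$.
\begin{itemize}
\item[(C)] The point $\theta_0$ is interior to $\Theta$. At $\theta_0$, all $\lambda_i$ are positive, $Q$ is irreducible and $r=r(\theta_0)>0$.
\item[(R)] The point $\theta_0$ is reduced, and no other point of $\Theta$ is a relabelling of it.
\end{itemize}
Condition (R) always holds when the states are observed at the tips, as in BiSSE. With hidden states, $\theta_0$ is reduced as soon as states sharing a label have different values of $\lambda_i\rho_i$. The second half of (R) is the usual constraint against label switching. The other points of $\Theta$ may be subcritical, reducible or lumpable.

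Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model, on $\theta_0$ and on the order of a moment, but not on $T$, $h$ or $\theta$.

\subsection{Features that are not microergodic}
\begin{theorem}\label{thm:neg}
Assume {\rm(C)}.
\begin{itemize}
\item[(a)] For all $i,j$ and $T>1$, we have $\|P_{\theta_0,i,T}-P_{\theta_0,j,T}\|_{\rm TV}\le1-c$. Hence the root state cannot be estimated consistently.
\item[(b)] Suppose that all rates are free parameters and that $\theta_0$ is not reduced. Then every neighborhood of $\theta_0$ contains some $\theta\ne\theta_0$ with $P_{\theta,i,T}=P_{\theta_0,i,T}$ for all $i$ and $T$.
\end{itemize}
\end{theorem}

The short proof is in Appendix~\ref{app:B2}. Part (a) shows that ancestral states remain uncertain however large the tree. Part (b) shows that the first half of (R) cannot be dropped. The role of lumpability in SSE models was pointed out by Tarasov and Uyeda (2024), who also argued that it is the only source of nonidentifiability.

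\subsection{Microergodicity of the rates}
\begin{theorem}\label{thm:micro}
Under {\rm(C)} and {\rm(R)}, for all $\theta\in\Theta$, $T>1$ and $n>0$,
\begin{equation}\label{eq:micro}
\int_{N(1)\ge n}\min\{L_T(\theta),L_T(\theta_0)\}\le2\exp\{-cn|\theta-\theta_0|^2\}.
\end{equation}
In particular, the laws of $Y$ under $\theta_0$ and under any $\theta\ne\theta_0$ are asymptotically orthogonal.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:contrast} with Lemma~\ref{lem:sep} below, which is proved in Appendix~\ref{app:B1}. The last claim follows because $N(1)\to\infty$ in probability under $\theta_0$, by Lemma~\ref{lem:bounds}(e).
\end{proof}

\begin{lemma}\label{lem:sep}
Under {\rm(C)} and {\rm(R)}, $\sep(\theta,\theta_0)\ge c|\theta-\theta_0|$ for all $\theta\in\Theta$.
\end{lemma}

Lemma~\ref{lem:sep} says that no change in the ancestral states can imitate a change in the rates, even to first order. We therefore never need the frequencies of the states $X_b$ to be close to their limit, and slow mixing does no harm in (\ref{eq:micro}).

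\section{Convergence rate and limit distribution of the ML estimator}\label{sec:rates}

\subsection{Asymptotic normality and likelihood ratio tests}
Let $s_{i,t}=\nabla_\theta\log f_{\theta,i,t}$ at $\theta_0$ be the score of a tree of height $t$ with root state $i$. Its covariance $I_i(t)$ is the Fisher information.

\begin{theorem}\label{thm:main}
Assume {\rm(C)} and {\rm(R)}. The information per tip $I_i(T)/\Ef_{\theta_0,i,T}N$ converges to a positive definite matrix $\Ic$ that does not depend on $i$. For every root state $i$, the following hold under $P_{\theta_0,i,T}$ as $T\to\infty$.
\begin{itemize}
\item[(a)] $\sqrt N(\hat\theta-\theta_0)$ converges in distribution to $\mathcal N(0,\Ic^{-1})$.
\item[(b)] $-N^{-1}\nabla^2\log L_T(\hat\theta)$ converges in probability to $\Ic$.
\item[(c)] If $\Theta'$ is the intersection of $\Theta$ with an affine subspace of codimension $d_0$ through $\theta_0$, then $2\log(\max_\Theta L_T/\max_{\Theta'}L_T)$ converges in distribution to $\chi^2_{d_0}$.
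\end{itemize}
\end{theorem}

The proof rests on three lemmas. From now on, $\Pf$ and $\Ef$ refer to the process with parameter $\theta_0$ and root state drawn from $\nu$, under which $Y$ has density $L_T(\theta_0)$. Since $P_{\theta_0,i,T}\le\Pf/\nu_i$, convergence in probability under $\Pf$ carries over to every root state. Let $u$ and $v$ be the positive left and right eigenvectors of $A$ at $\theta_0$ for the eigenvalue $r$, with $u\cdot\one=u\cdot v=1$. Then $e^{-rt}e^{tA}\to vu\tr$. Let $\rho_ip_i(t)$ be the probability that a lineage in state $i$ at age $t$ leaves a sampled descendant.

The first lemma compares the score of the whole tree with the sum of the scores of its subtrees,
\[
S_T=\nabla\log L_T(\theta_0)\qquad\text{and}\qquad S_{T,h}=\sum_bs_{X_b,h}(Y_b).
\]

\begin{lemma}\label{lem:info}
Under {\rm(C)}, there is a positive semidefinite matrix $\Ic$ such that $e^{-rt}p_i(t)I_i(t)\to v_i\Ic$ for each $i$. Moreover,
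\begin{equation}\label{eq:gap}
\lim_{h\to\infty}\limsup_{T\to\infty}e^{-rT}\,\Ef|S_T-S_{T,h}|^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Revealing the states $X_b$ can only add information. We show that this forces the information per tip to converge, and that convergence leaves nothing to gain.

Fix $z\in\Rf^d$ and put $K_i(t)=p_i(t)\,z\tr I_i(t)z$. Write $\Ef_i$ for expectation given root state $i$. Suppose that we also observe the states at all ages from $h$ to $T$. The score of these augmented data is $R_h+S_{T,h}$, where $R_h$ is the score of the part older than $h$. Given that part, the terms of $S_{T,h}$ are independent and centered. The conditional expectation of $R_h+S_{T,h}$ given $Y$ is $s_{i,T}(Y)$. By Pythagoras' theorem and Lemma~\ref{lem:bounds}(b),
\begin{equation}\label{eq:pyth}
p_i(T)\,\Ef_i\{z\cdot(R_h+S_{T,h}-s_{i,T})\}^2
=p_i(T)\,\Ef_i(z\cdot R_h)^2+\big(e^{(T-h)A}K(h)\big)_i-K_i(T).
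\end{equation}
By Lemma~\ref{lem:bounds}, $p_i$ is bounded above and below, and the first term on the right is at most $C|z|^2e^{r(T-h)}$. The left side is nonnegative, so for every $h$,
\[
\limsup_{T\to\infty}e^{-rT}K_i(T)\le C|z|^2e^{-rh}+v_i\,e^{-rh}\,u\cdot K(h).
\]
Let $\kappa=\liminf_he^{-rh}u\cdot K(h)$, which is finite by Lemma~\ref{lem:bounds}(d). Then $\limsup_Te^{-rT}K_i(T)\le v_i\kappa$ for all $i$. The sum of these sequences with weights $u_i$ has lower limit $\kappa=\sum_iu_iv_i\kappa$. Hence $e^{-rT}K_i(T)\to v_i\kappa$ for each $i$. As a limit of quadratic forms in $z$, $\kappa$ equals $z\tr\Ic z$ for some $\Ic$. This proves the first claim. Inserting these limits in (\ref{eq:pyth}) and summing over coordinate directions $z$ gives
\begin{equation}\label{eq:gap1}
\lim_{h\to\infty}\limsup_{T\to\infty}e^{-rT}\,\Ef_i|S_{T,h}-s_{i,T}|^2=0 .
\end{equation}

It remains to remove the dependence on the root state. Use (\ref{eq:pyth}) for a tree of height $T+1$ with root state $1$, cut at age $T$. Since $e^Av=e^rv$, the right side is $o(e^{rT})$. By (\ref{eq:stem}), with probability at least $c$ the root lineage reaches age $T$ without splitting and is then in state $j$. On that event, $Y$ has law $P_{\theta_0,j,T}$ and $S_{T+1,T}=s_{j,T}(Y)$. As $R_T$ is bounded in $L^2$ for this tree, we obtain
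\[
\int|s_{j,T}-s_{1,T+1}|^2\,dP_{\theta_0,j,T}=o(e^{rT})\qquad\text{for every }j .
\]
Let $J$ be the root state under $\Pf$. Then $S_T=\Ef[s_{J,T}(Y)\mid Y]$ is the function of $Y$ closest to $s_{J,T}(Y)$ in $L^2$, so it is at least as close as $s_{1,T+1}(Y)$. Thus $\Ef|S_T-s_{J,T}|^2=o(e^{rT})$, and (\ref{eq:gap}) follows from (\ref{eq:gap1}).
\end{proof}

Now put
\[
\delta_T=e^{-rT/2},\qquad\Delta_T=\delta_TS_T,\qquad W_T=\delta_T^2N,\qquad
\Lambda_T(z)=\frac{L_T(\theta_0+\delta_Tz)}{L_T(\theta_0)} .
\]
The next two lemmas are proved in Appendix~\ref{app:B3}. The first comes from Lemma~\ref{lem:info} and the second from the contrasts of Section~\ref{sec:micro}.

\begin{lemma}\label{lem:lan}
Assume {\rm(C)}. Under each $P_{\theta_0,i,T}$, the pair $(\Delta_T,W_T)$ converges in distribution to $(\sqrt W\,\Ic^{1/2}\xi,W)$, where $W>0$ almost surely and $\xi$ is an independent standard normal vector. Moreover,
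\[
\phi_T(z)=\log\Lambda_T(z)-z\cdot\Delta_T+\tfrac12W_T\,z\tr\Ic z
\]
and its Hessian tend to $0$ in probability, uniformly on bounded sets of $z$.
\end{lemma}

\begin{lemma}\label{lem:tight}
Under {\rm(C)} and {\rm(R)},
\[
\lim_{R\to\infty}\limsup_{T\to\infty}\Pf\big\{L_T(\theta)\ge L_T(\theta_0)\text{ for some }\theta\in\Theta\text{ with }|\theta-\theta_0|\ge R\delta_T\big\}=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bounds}(b), $\Ef_iN\sim e^{rT}v_i/p_i(T)$. Lemma~\ref{lem:info} then gives $I_i(T)/\Ef_iN\to\Ic$.

To see that $\Ic$ is positive definite, let $\Ec_\gamma=\{N(1)\ge\gamma e^{rT}\}$. By Lemma~\ref{lem:bounds}(e), $\liminf_T\Pf(\Ec_\gamma)\to1$ as $\gamma\to0$. Theorem~\ref{thm:micro} says that
\begin{equation}\label{eq:affinity}
\Ef[\min\{\Lambda_T(z),1\};\Ec_\gamma]\le2e^{-c\gamma|z|^2}.
\end{equation}
If $\Ic z=0$, then $\Lambda_T(z)\to1$ in probability by Lemma~\ref{lem:lan}. For $z\ne0$, a large multiple of $z$ would then contradict (\ref{eq:affinity}).

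By Lemma~\ref{lem:tight}, $\hat z=(\hat\theta-\theta_0)/\delta_T$ is bounded in probability. On bounded sets, $\log\Lambda_T$ is uniformly close to a concave quadratic whose Hessian $-W_T\Ic$ stays away from singularity in probability. Hence $\hat z-(W_T\Ic)^{-1}\Delta_T\to0$ in probability. The vector $\zeta_T=(W_T\Ic)^{-1/2}\Delta_T$ is asymptotically standard normal, and
\[
\sqrt N(\hat\theta-\theta_0)=\sqrt{W_T}\,\hat z=\Ic^{-1/2}\zeta_T+o_P(1).
\]
This proves (a). Part (b) follows from $\nabla^2\phi_T(\hat z)\to0$ after division by $W_T$.

For (c), let $H$ be the linear subspace parallel to $\Theta'$. Lemma~\ref{lem:tight} also applies to the maximizer over $\Theta'$. The statistic therefore equals, up to $o_P(1)$, the squared distance from $\zeta_T$ to $\Ic^{1/2}H$, whose limit law is $\chi^2_{d_0}$.
\end{proof}

\subsection{Trait evolution on a birth--death tree}
Many comparative studies take the tree as given and model only the trait, as a Markov chain running along the branches.

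\begin{corollary}\label{cor:mk}
Consider the reconstructed tree of a birth--death process with constant rates $\lambda>\mu\ge0$ and sampling probability $\rho>0$. Let a trait evolve along it, from age $T$, with an irreducible generator $Q(\theta_0)$. Here $Q(\theta)$ is affine and one-to-one in $\theta$, and $\theta_0$ is interior to $\Theta$. Then Theorem~\ref{thm:main} holds with $L_T(\theta)$ replaced by the probability of the tip states given the tree.
\end{corollary}

\begin{proof}
Take the SSE model with $\lambda_i=\lambda$, $\mu_i=\mu$ and $\rho_i=\rho$ fixed at their true values and with $\ell$ one-to-one. Conditions (C) and (R) hold. The likelihood (\ref{eq:lik}) is the product of the density of the tree, which is free of $\theta$, and the probability of the tip states given the tree.
\end{proof}

The values of $\lambda$, $\mu$ and $\rho$ are not needed to compute this estimator. On these trees, the corollary improves the rate of Ho et al.\ (2020) to $N^{-1/2}$ and extends it to any number of states. It also gives the $\chi^2_4$ limit for the test of correlated evolution between two binary traits proposed by Pagel (1994), when the four rates of the null model are positive.

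\section{Discussion}
We showed that standard likelihood inference is valid for SSE models on one large tree. Extinction rates and the rates of hidden states are estimated at the same order $N^{-1/2}$ as the other parameters, although the root state cannot be recovered. The low power seen in simulations is thus a matter of the size of $\Ic^{-1}$, and not of a slower rate of convergence. The matrix $\Ic$ is the limit of $e^{-rh}\sum_ju_jp_j(h)I_j(h)$, so it can be approximated from subtrees of fixed height when planning a study.

The proof also shows where the information lies. By (\ref{eq:gap}), the part of the tree older than a large fixed age contributes a small share of it. Theorem~\ref{thm:main} is therefore no protection against a model that is wrong near the tips. In particular, it does not address the false positives that arise when unmodeled factors affect diversification [Rabosky and Goldberg (2015)].

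Our assumptions leave several cases open. We took the tree to be known without error and $\Theta$ to be compact, and we used fixed root weights at the top of the stem. We did not allow state changes at speciation events. True values on the boundary, such as a free extinction rate equal to zero, are not covered. Neither are tests for the number of hidden states, whose null values are lumpable and for which Theorem~\ref{thm:neg}(b) suggests a nonstandard limit.

\appendix
\section{Likelihood recursion and moment bounds}\label{app:A}
Vectors are multiplied and compared componentwise, and $\one_B$ is the indicator vector of a set $B$ of states. The rescaled survival probabilities solve
\begin{equation}\label{eq:p}
p'=Ap-\beta p^2,\qquad p(0)=\one .
\end{equation}
We call the reconstructed tree together with the states along its branches the \emph{history}. Given $N\ge1$, the history is a branching process without deaths. A lineage in state $i$ at age $t$ splits at rate $\beta_ip_i(t)$ and moves to state $j\neq i$ at rate $A_{ij}p_j(t)/p_i(t)$ [Celentano et al.\ (2024), Theorem 1].

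We order the two daughters of each node at random. A tree $y$ is then described by its shape, its tip labels and its node ages, and densities refer to Lebesgue measure on the ages. The \emph{age} of $y$ is that of its oldest node, or $0$ for a single tip. The stem from that node up to age $T$ is left implicit. The vector $D(t)=(p_i(t)f_{\theta,i,t}(y))_i$ obeys the equations of Maddison, Midford and Otto (2007), rescaled by $\rho$. It starts from $\one_{\ell=a}$ at a tip labelled $a$, and from $\beta D_1D_2$ at a node with daughter vectors $D_1$ and $D_2$. Along a branch it solves
\begin{equation}\label{eq:D}
D'=\{A-2\diag(\beta p(t))\}D .
\end{equation}
Let $G(t,s)$ be the invertible matrix that maps $D(s)$ to $D(t)$ in (\ref{eq:D}). For $t>s$ it is nonnegative, and it is positive if $Q$ is irreducible. Define $F(y)=\one_{\ell=a}$ for a tip labelled $a$. If $y$ joins $y_1$ and $y_2$ at age $s$, define
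\begin{equation}\label{eq:F}
F(y)=G(0,s)\big[\beta\,\{G(s,0)F(y_1)\}\,\{G(s,0)F(y_2)\}\big].
\end{equation}
Then $f_{\theta,i,T}(y)=(G(T,0)F(y))_i/p_i(T)$ for every $y$ of age less than $T$. This density is continuous in the node ages and in the rates. Near $\theta_0$ it is positive and smooth in $\theta$.

Write $N_j(h)$ for the number of branches in state $j$ at age $h$, and $\|\cdot\|_k$ for the $L^k$ norm.

\begin{lemma}\label{lem:bounds}
Under {\rm(C)}, there is a ball $\Theta_0\subset\Theta$ around $\theta_0$ such that the following hold for $\theta\in\Theta_0$, for $0\le h\le T$, for every root state $i$ and for every integer $k\ge2$.
\begin{itemize}
\item[(a)] $c\le p_j(t)\le C$, and the derivatives of $p_j(t)$ in $\theta$ up to order three are bounded, uniformly in $t\ge0$.
\item[(b)] $\Ef_{\theta,i,T}N_j(h)=(e^{(T-h)A})_{ij}\,p_j(h)/p_i(T)$, and $\|N(h)\|_k\le Ce^{r(\theta)(T-h)}$.
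\item[(c)] The score $R_h$ of the history older than $h$ is centered, and $\|R_h\|_k\le Ce^{r(\theta)(T-h)/2}$.
\item[(d)] Under the law with density $L_T(\theta)$, $\|\nabla^j\log L_T(\theta)\|_k\le Ce^{jr(\theta)T/2}$ for $j=1,2,3$. The same holds with $f_{\theta,i,T}$ in place of $L_T(\theta)$.
\item[(e)] Under $P_{\theta_0,i,T}$ and for fixed $h$, the vector $e^{-rT}(N,N_1(h),\dots,N_m(h))$ converges in distribution to $W\,(1,e^{-rh}u\,p(h))$. Here $W>0$ almost surely, and its law does not depend on $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\theta_0$ is interior and the rates are affine and nonnegative, each rate is either positive at $\theta_0$ or identically zero. Choose $\Theta_0$ so that $r(\theta)$ and the nonzero rates are bounded below on it. There $r(\theta)$ is a simple eigenvalue, hence a Lipschitz function of $\theta$, and its positive eigenvectors depend continuously on $\theta$.

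(a) Clearly $p_j\le1/\rho_j$. Let $x>0$ satisfy $Ax=r(\theta)x$, scaled so that $x\le\one$ and $\beta x\le r(\theta)\one$. Then $Ax-\beta x^2\ge0$. The system (\ref{eq:p}) is cooperative, so the comparison principle gives $p(t)\ge x$. Next, if $c\le\beta_jp_j(t)$ for all $j$ and $t$, then $e^{-ct}p(t)$ is a supersolution of (\ref{eq:D}). Hence $G(t,s)p(s)\le e^{-c(t-s)}p(t)$, and so $\|G(t,s)\|\le Ce^{-c(t-s)}$ for $t\ge s$. Each derivative of $p$ in $\theta$ starts from zero and solves (\ref{eq:D}) with a forcing term that is a polynomial in derivatives of lower order. By induction on the order, it is bounded.

(b) Before conditioning, the expected number of lineages in state $j$ at age $h$ is $(e^{(T-h)M})_{ij}$. Multiplying by $\rho_jp_j(h)$ and dividing by $\rho_ip_i(T)$ gives the formula. For the moments, let $V$ be the size of the full population, weighted by a positive right eigenvector of $M$. Its drift is $r(\theta)V$, its jumps are bounded and occur at rate at most $CV$, and its nonzero values are at least $c$. In forward time $t$, therefore,
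\[
\frac{d}{dt}\Ef V^k\le k\,r(\theta)\,\Ef V^k+C\,\Ef V^{k-1}.
\]
Induction on $k$ gives $\Ef V^k\le Ce^{kr(\theta)t}$. Conditioning on $N\ge1$ costs a bounded factor, by (a).

(c) The density of the history is the product of the rates of its events, times the exponential of minus the total rate integrated over all branches. By (a), the nonzero rates and their logarithms have bounded derivatives. Thus $R_h$ is the final value of a martingale in forward time with bounded jumps. Its predictable quadratic variation is at most $C\int_h^TN(t)\,dt$. By (b) and Minkowski's inequality, this integral has $L^k$ norm at most $Ce^{r(\theta)(T-h)}$. The Burkholder--Rosenthal inequality states that $\Ef|Z|^k\le C(\Ef\langle Z\rangle^{k/2}+1)$ for a martingale $Z$ that starts from zero and has bounded jumps. This gives the claim.

(d) Let $g$ be the density of the whole history. The same inequality shows that the number of events has $L^k$ norm at most $Ce^{r(\theta)T}$. The same bound then holds for the second and third derivatives of $\log g$. With (c) and H\"older's inequality, we get $\|\nabla^jg/g\|_k\le Ce^{jr(\theta)T/2}$ for $j\le3$. For a fixed tree, the histories with $n$ state changes contribute at most $\mathrm{const}^{n+1}/n!$ to its density and to these derivatives. We may therefore differentiate under the integral, which gives
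\[
\nabla^jL_T/L_T=\Ef_\theta[\nabla^jg/g\mid Y],
\]
and likewise for $f_{\theta,i,T}$. Jensen's inequality bounds these ratios. Finally, $\nabla^j\log L_T$ is a sum of products of such ratios with total order $j$.

(e) We use the Kesten--Stigum--Athreya theorem [Athreya and Ney (1972), Section V.7]. For an irreducible supercritical process with bounded offspring, it states that the population vector at time $t$, divided by $e^{rt}$, converges almost surely to a random multiple of the left Perron eigenvector. The multiple is positive almost surely on nonextinction. Here the limit is $W(u_j/\rho_j)_j$. Given the population at age $h$, the count $N_j(h)$ is binomial with success probability $\rho_jp_j(h)$. So $e^{-rT}N_j(h)\to We^{-rh}u_jp_j(h)$ in probability, also for $h=0$. The event $\{N\ge1\}$ differs from nonextinction by a set whose probability tends to zero, and the claim follows.
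\end{proof}

At $\theta_0$, all rates of the history are bounded above and the nonzero ones are bounded below. Irreducibility then gives, for all $i,j$ and $T\ge0$,
\begin{equation}\label{eq:stem}
P_{\theta_0,i,T+1}\{\text{the root lineage reaches age $T$ without splitting, in state }j\}\ge c .
\end{equation}

\section{Supporting lemmas and technical proofs}

\subsection{Existence of contrasts}\label{app:B1}
For a probability vector $\pi$, the density of $\sum_i\pi_iP_{\theta,i,1}$ is $w(\theta,\pi)\cdot F_\theta(y)$, where
\[
w(\theta,\pi)=G(1,0)\tr\{\pi/p(1)\}.
\]
The vector $w$ is nonnegative, and it is positive at $\theta_0$. For fixed $\theta$, the map $\pi\mapsto w$ is linear and one-to-one.

We use the recursion (\ref{eq:p})--(\ref{eq:F}) in three settings. The first is the model $\theta_0$, with vectors in $\Rf^m$. The second places two models $\theta_0$ and $\theta$ side by side on $2m$ states, with a block diagonal matrix $A$, so that $F=(F_{\theta_0},F_\theta)$. The third uses the algebra $\Rf^m[\epsilon]$ with $\epsilon^2=0$, and the parameters $\beta+\epsilon\dot\beta$ and $A+\epsilon\dot A$. A dot denotes the derivative at $\theta_0$ in a given direction. The recursion then produces $F+\epsilon\dot F$.

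In each setting, let $U_t$ be the real linear span of the vectors produced by trees of age less than $t$. These spaces increase with $t$ and have bounded dimension. Hence they equal a fixed space $U$ for all small $t>0$.

\begin{lemma}\label{lem:algebra}
In each setting, $U$ contains $\one$ and every $\one_{\ell=a}$. It is stable under multiplication by any real polynomial in $\beta$. If $x,x'\in U$, then $U$ contains $\beta xx'$ and
\[
\Gamma(x)=2\beta x\,(Ax)-A(\beta x^2).
\]
\end{lemma}

\begin{proof}
Single tips give the vectors $\one_{\ell=a}$, whose sum is $\one$. For small $s>0$ we have $U_s=U$. By (\ref{eq:F}) and bilinearity, the vector $G(0,s)[\beta\{G(s,0)x\}\{G(s,0)x'\}]$ then lies in $U$. Its limit at $s=0$ is $\beta xx'$, which is therefore in $U$. Taking $x'=\one$ gives stability under multiplication by $\beta$. For $x'=x$, the derivative at $s=0$ is $\Gamma(x)-2\beta^2x^2$. This derivative is in $U$, and so is $\beta^2x^2$.
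\end{proof}

\begin{lemma}\label{lem:ident}
Assume {\rm(C)}, and let $\theta_0$ be reduced. Let $\pi$ and $\pi'$ be probability vectors.
\begin{itemize}
\item[(a)] Suppose that $\theta\in\Theta$ and that $w(\theta,\pi')\cdot F_\theta(y)=w(\theta_0,\pi)\cdot F_{\theta_0}(y)$ for almost all $y$ of age less than $1$. Then $\theta$ is a relabelling of $\theta_0$. If $\theta=\theta_0$, then $\pi'=\pi$.
\item[(b)] Suppose that the derivative of $w\cdot F(y)$ at $(\theta_0,\pi)$ in the direction $(\dot\theta,\dot\pi)$ vanishes for almost all such $y$. Then $\dot\theta=0$ and $\dot\pi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity in the node ages, both hypotheses hold for all $y$ of age less than $1$. Write $w=w(\theta_0,\pi)$ and $w'=w(\theta,\pi')$.

(a) Work in the second setting, where $(w,-w')$ is orthogonal to $U$. Let $S$ be the set of states with $\beta_i>0$. It contains all states of $\theta_0$. Both $\one_S$ and $\one_S/\beta$, taken to be zero off $S$, are polynomials in $\beta$. By Lemma~\ref{lem:algebra}, $\one_SU$ is a subspace of $U$ that contains $\one_S$ and is closed under products. It therefore consists of all functions on $S$ that are constant on the blocks of some partition of $S$. The labels and $\beta$ are constant on these blocks. For a block $B$ on which $\beta=\beta_B$,
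\begin{equation}\label{eq:gamma}
\Gamma(\one_B)=\beta_B\,(2\,\one_B-\one)\,(A\one_B).
\end{equation}
Multiplying by $\one_S$ and then by $2\,\one_B-\one_S$ shows that $A\one_B$ is constant on each block. The blocks thus induce a lumping of $\theta_0$, so each of them contains at most one state of $\theta_0$. Because $w>0$ and $(w,-w')\cdot\one_B=0$, each of the $m$ blocks that contains a state of $\theta_0$ also contains a state of $\theta$. There are only $m$ states of $\theta$. The blocks therefore pair the states of the two models, and the pairing preserves $\ell$, $\beta$ and $A$. This is a relabelling.

In the first setting, the same argument shows that $U$ is the space of functions constant on the blocks of a lumping. Hence $U=\Rf^m$. If $\theta=\theta_0$, then $w-w'$ is orthogonal to $\Rf^m$, and so $\pi'=\pi$.

(b) Work in the third setting. The linear form $x+\epsilon z\mapsto\dot w\cdot x+w\cdot z$ vanishes on $U$. The element $\beta+\epsilon\dot\beta$ is invertible in a finite-dimensional real algebra, so its inverse is a real polynomial in it. By Lemma~\ref{lem:algebra}, $U$ is a subalgebra that contains $\beta+\epsilon\dot\beta$. Setting $\epsilon=0$ maps $U$ onto the space of the first setting, which is $\Rf^m$. So for each $i$, $U$ contains an element $x=\one_{\{i\}}+\epsilon z$. It also contains $3x^2-2x^3=\one_{\{i\}}$, and thus $\Rf^m\subset U$.

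Now let $x+\epsilon z$ be any element of $U$. Then $\epsilon z_i\one_{\{i\}}\in U$, which gives $w_iz_i=0$ and hence $z=0$. Therefore $U=\Rf^m$. It follows that $\dot\beta=0$ and $\dot w=0$. Formula (\ref{eq:gamma}) with $B=\{i\}$ and with $A+\epsilon\dot A$ in place of $A$ shows that $\dot A\one_{\{i\}}=0$ for each $i$. So $\dot\theta=0$, and then $\dot w=0$ gives $\dot\pi=0$.
\end{proof}

\subsection{Technical proofs for Section~\ref{sec:micro}}\label{app:B2}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
(a) By (\ref{eq:stem}), both laws are at least $cP_{\theta_0,1,T-1}$.

(b) Take a lumping with two states $j\ne j'$ in the same block. Add a small $\eta>0$ to $A_{jj'}$ and subtract it from $A_{jj}$. All rates are positive at $\theta_0$, so the result corresponds to a nearby parameter. The vectors that are constant on blocks form an algebra that contains $\beta$ and every $\one_{\ell=a}$. The old and the new matrix both preserve this algebra and agree on it. The solutions of (\ref{eq:p})--(\ref{eq:F}) stay in it, and are therefore unchanged.
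\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
If the lemma fails, there are $\theta_n\ne\theta_0$ in $\Theta$ and probability vectors $\pi_n,\pi_n'$ such that
\begin{equation}\label{eq:contra}
\int\big|w(\theta_n,\pi'_n)\cdot F_{\theta_n}-w(\theta_0,\pi_n)\cdot F_{\theta_0}\big|=o(|\theta_n-\theta_0|),
\end{equation}
where the integral is over trees of age less than $1$. Pass to a subsequence along which $\theta_n$, $\pi_n$ and $\pi'_n$ converge. By Fatou's lemma, the two limiting densities agree. Lemma~\ref{lem:ident}(a) and (R) show that $\theta_n\to\theta_0$ and that $\pi_n$ and $\pi'_n$ have the same limit $\pi$.

Let $\eta_n=|\theta_n-\theta_0|+|\pi'_n-\pi_n|$. Along a further subsequence, $(\theta_n-\theta_0,\pi'_n-\pi_n)/\eta_n$ converges to some $(\dot\theta,\dot\pi)\ne0$. Divide (\ref{eq:contra}) by $\eta_n$. For each tree, $w\cdot F$ is continuously differentiable in $(\theta,\pi)$. The integrand thus converges to the absolute value of its derivative in the direction $(\dot\theta,\dot\pi)$. By Fatou's lemma this derivative vanishes almost everywhere, contradicting Lemma~\ref{lem:ident}(b).
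\end{proof}

\subsection{Technical proofs for Section~\ref{sec:rates}}\label{app:B3}
Set $k=2d$. Morrey's inequality states that, for a smooth function $g$ on a cube $B\subset\Rf^d$,
\begin{equation}\label{eq:morrey}
|g(z)-g(z')|\le C|z-z'|^{1/2}\|\nabla g\|_{L^k(B)}\qquad\text{for }z,z'\in B .
\end{equation}
If $|\theta-\theta_0|\le2/T$ and $T$ is large, then $\theta\in\Theta_0$ and $e^{r(\theta)T}\le Ce^{rT}$. A change of measure and Lemma~\ref{lem:bounds}(d) give
\begin{equation}\label{eq:sob}
\Ef\big[\Lambda_T(z)\,|\nabla^j\log\Lambda_T(z)|^k\big]\le C\qquad\text{for }j=1,2,3\text{ and }|z|\le2/(T\delta_T).
\end{equation}
For $j=1$, this says that $\Ef|\nabla\Lambda_T^{1/k}(z)|^k\le C$.

\begin{proof}[Proof of Lemma~\ref{lem:lan}]
Fix $z$ and let $\theta=\theta_0+\delta_Tz$.

\emph{Step 1: the subtrees.} For fixed $h\ge1$, let
\[
\Lambda_{T,h}=\prod_b\frac{f_{\theta,X_b,h}(Y_b)}{f_{\theta_0,X_b,h}(Y_b)} .
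\]
Each family $f_{\theta,j,h}$ is positive and smooth near $\theta_0$. Its Fisher information is continuous there, because the scores have bounded fourth moments. Such a family is differentiable in quadratic mean [van der Vaart (1998), Lemma 7.6]. For an independent sample of size $n$ and a bounded sequence $z_n$, its log likelihood ratio at $\theta_0+z_n/\sqrt n$ is then
\[
n^{-1/2}\sum z_n\cdot s_{j,h}-\tfrac12z_n\tr I_j(h)z_n+o_P(1)
\]
[van der Vaart (1998), Theorem 7.2]. Apply this expansion and the central limit theorem conditionally on the history older than $h$, to the $m$ samples of sizes $N_j(h)$. By Lemma~\ref{lem:bounds}(e), $\delta_T^2N_j(h)=W_Te^{-rh}u_jp_j(h)+o_P(1)$, and $W_T$ has a positive limit in law. We obtain
\[
\log\Lambda_{T,h}=\delta_T\,z\cdot S_{T,h}-\tfrac12W_T\,z\tr\Ic_hz+o_P(1),
\qquad\Ic_h=e^{-rh}\sum_ju_jp_j(h)I_j(h).
\]
We also obtain that $(\delta_TS_{T,h},W_T)$ converges in law to $(\sqrt W\,\Ic_h^{1/2}\xi,W)$, for every root state.

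By Lemma~\ref{lem:info}, $\Ic_h\to\Ic$, and $\delta_TS_{T,h}$ approximates $\Delta_T$ in $L^2$ for large $h$. This gives the limit law of $(\Delta_T,W_T)$. It also shows that, if $h=h(T)\to\infty$ slowly enough, then $\Lambda_{T,h}-\tilde\Lambda_T(z)\to0$ in probability, where
\[
\tilde\Lambda_T(z)=\exp\big(z\cdot\Delta_T-\tfrac12W_T\,z\tr\Ic z\big).
\]

\emph{Step 2: back to the observed tree.} Take $h=h(T)$ as above. The variables $\Lambda_{T,h}$ are nonnegative with mean one, and their limit law also has mean one. They are therefore uniformly integrable. Since $\tilde\Lambda_T(z)$ is a function of $Y$, for every $K>0$,
\[
\Ef\big|\Ef[\Lambda_{T,h}\mid Y]-\tilde\Lambda_T(z)\wedge K\big|
\le\Ef\big|\Lambda_{T,h}\wedge K-\tilde\Lambda_T(z)\wedge K\big|+\Ef(\Lambda_{T,h}-K)^+ .
\]
Letting $T\to\infty$ and then $K\to\infty$ shows that $\Ef[\Lambda_{T,h}\mid Y]-\tilde\Lambda_T(z)\to0$ in probability.

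Now $L_T(\theta_0)\,\Ef[\Lambda_{T,h}\mid Y]$ is the density of $Y$ in a hybrid model, in which the history older than $h$ follows $\theta_0$ and the subtrees follow $\theta$. Its $L^1$ distance to $L_T(\theta)$ is at most the $L^1$ distance between the laws of the older history under $\theta_0$ and $\theta$. We bound the latter by integrating the score $R_h$ along the segment from $\theta_0$ to $\theta$. Lemma~\ref{lem:bounds}(c) gives
\[
\Ef\big|\Ef[\Lambda_{T,h}\mid Y]-\Lambda_T(z)\big|\le C\delta_T|z|\,e^{r(T-h)/2}=C|z|e^{-rh/2}\to0 .
\]
Hence $\Lambda_T(z)-\tilde\Lambda_T(z)\to0$ in probability, for each $z$.

\emph{Step 3: uniformity.} Let $B$ be a fixed cube centered at $0$. By (\ref{eq:morrey}) and (\ref{eq:sob}), the H\"older-$\frac12$ seminorm of $\Lambda_T^{1/k}$ on $B$ is bounded in probability. The same is true for $\tilde\Lambda_T^{1/k}$. Their difference tends to zero at each point, hence uniformly on $B$. Since $\inf_B\tilde\Lambda_T$ is bounded away from zero in probability, so is $\inf_B\Lambda_T$, and $\sup_B|\phi_T|\to0$ in probability.

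By (\ref{eq:sob}) with $j=3$, the norm $\|\nabla^3\phi_T\|_{L^k(B)}$ is now bounded in probability. So is the H\"older-$\frac12$ seminorm $H_T$ of $\nabla^2\phi_T$ on $B$, by (\ref{eq:morrey}). Taking second differences with step $t$, we get
\[
|\nabla^2\phi_T(z)|\le Ct^{-2}\sup_B|\phi_T|+Ct^{1/2}H_T
\]
at all points $z\in B$ at distance more than $t$ from the boundary. Let $T\to\infty$ and then $t\to0$. As $B$ is arbitrary, the proof is complete.
\end{proof}

Far from $\theta_0$ some rates may vanish, and we cannot use bounds on the score. We use monotonicity instead. Fix a box $\mathcal K=[0,K_0]^{m(m+1)}$ of rate vectors, where $K_0-1$ exceeds all rates on $\Theta$. Let $\len(y)$ be the total branch length of $y$, including the stem.

\begin{lemma}\label{lem:bracket}
There is a constant $C_0$ with the following property. Let $T\ge1$, and let $\vartheta,\vartheta^+\in\mathcal K$ satisfy $0\le\vartheta^+-\vartheta\le\eta$ in each coordinate. Then
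\[
f_{\vartheta,i,T}(y)\le\exp\{\eta e^{C_0T}\len(y)\}\,f_{\vartheta^+,i,T}(y)
\qquad\text{and}\qquad
\|P_{\vartheta,i,1}-P_{\vartheta^+,i,1}\|_{\rm TV}\le C\eta .
\]
\end{lemma}

\begin{proof}
On $\mathcal K$, (\ref{eq:p}) gives $e^{-CT}\le p_j(t)\le1/\rho_j$ for $t\le T$. Gronwall's inequality gives $|p(t)-p^+(t)|\le\eta e^{CT}$. Let $\eta'=\eta e^{CT}$ with a larger $C$. Then $p_i^+(T)\le e^{\eta'}p_i(T)$, and entrywise
\[
\beta\le\beta^+,\qquad A-2\diag(\beta p)\le A^+-2\diag(\beta^+p^+)+\eta'I .
\]
The off-diagonal entries are nonnegative, so $G(t,s)\le e^{\eta'(t-s)}G^+(t,s)$ for $s\le t\le T$. Insert these bounds in the recursion for $D$, whose vectors are nonnegative. This gives $f_\vartheta\le e^{\eta'(1+\len(y))}f_{\vartheta^+}$, and the first claim follows because $\len(y)\ge T\ge1$.

For $T=1$, the total variation distance equals $\Ef_\vartheta(1-f_{\vartheta^+}/f_\vartheta)^+$, which is at most $\eta e^{C_0}\Ef_\vartheta\len(Y)$. This mean length is bounded on $\mathcal K$, because the splitting rates are.
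\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
By Lemma~\ref{lem:bounds}(e), it suffices to bound the probability on the event $\Ec_\gamma=\{N(1)\ge\gamma e^{rT}\}$, for each fixed $\gamma>0$.

\emph{Parameters within $1/T$ of $\theta_0$.} Cover the set $\{R\le|z|\le1/(T\delta_T)\}$ by unit cubes of the integer lattice. For large $T$, (\ref{eq:affinity}) and (\ref{eq:sob}) hold on all of these cubes. Let $B$ be one of them, at distance $a_B$ from the origin, and let $K\ge1$. By (\ref{eq:sob}), the norm $\|\nabla\Lambda_T^{1/k}\|_{L^k(B)}$ exceeds $K$ with probability at most $CK^{-k}$.

Suppose that this norm is at most $K$ and that $\sup_B\Lambda_T\ge1$. By (\ref{eq:morrey}), $\Lambda_T^{1/k}\ge1/2$ at all points of $B$ within distance $cK^{-2}$ of a maximizer. These points have volume at least $cK^{-2d}=cK^{-k}$. Hence $\int_B\min\{\Lambda_T(z),1\}\,dz\ge cK^{-k}$. Markov's inequality and (\ref{eq:affinity}) give
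\[
\Pf\Big\{\Ec_\gamma,\ \sup_B\Lambda_T\ge1\Big\}\le CK^{-k}+CK^ke^{-c\gamma a_B^2}.
\]
With $K^k=e^{c\gamma a_B^2/2}$, the right side is at most $Ce^{-c\gamma a_B^2/2}$. The sum over the cubes tends to zero as $R\to\infty$, uniformly in large $T$.

\emph{Parameters at distance at least $1/T$.} Let $\eta=e^{-(C_0+2r)T}$, and partition the space of rate vectors into cubes of side $\eta$. At most $e^{CT}$ of them contain the rates of some $\theta\in\Theta$ with $|\theta-\theta_0|\ge1/T$. Let $\vartheta^+$ be the top corner of one of these cubes. By Lemmas~\ref{lem:sep} and~\ref{lem:bracket}, for large $T$,
\[
\sep(\vartheta^+,\theta_0)\ge c/T-C\eta\ge c/(2T).
\]
By Lemma~\ref{lem:bounds}(b), $\Ef\len(Y)\le Ce^{rT}$. So $\len(Y)\le e^{2rT}$ with probability tending to one. On that event, Lemma~\ref{lem:bracket} gives $L_T(\theta)\le3L_T(\vartheta^+)$ for all $\theta$ in the cube. Finally, Lemma~\ref{lem:contrast} gives
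\[
\Pf\{\Ec_\gamma,\ 3L_T(\vartheta^+)\ge L_T(\theta_0)\}
\le3\int_{\Ec_\gamma}\min\{L_T(\vartheta^+),L_T(\theta_0)\}
\le6\exp(-c\gamma e^{rT}/T^2).
\]
The sum of these bounds over at most $e^{CT}$ cubes tends to zero.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

An\'e, C., Ho, L. S. T. and Roch, S. (2017). Phase transition on the convergence rate of parameter estimation under an Ornstein--Uhlenbeck diffusion on a tree. \emph{J. Math. Biol.} \textbf{74} 355--385.

Athreya, K. B. and Ney, P. E. (1972). \emph{Branching Processes}. Springer, New York.

Beaulieu, J. M. and O'Meara, B. C. (2016). Detecting hidden diversification shifts in models of trait-dependent speciation and extinction. \emph{Syst. Biol.} \textbf{65} 583--601.

Celentano, M., DeWitt, W. S., Prillo, S. and Song, Y. S. (2024). Exact and efficient phylodynamic simulation from arbitrarily large populations. arXiv:2402.17153.

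Davis, M. P., Midford, P. E. and Maddison, W. (2013). Exploring power and parameter estimation of the BiSSE method for analyzing species diversification. \emph{BMC Evol. Biol.} \textbf{13} 38.

Dragomir, D., Allman, E. S. and Rhodes, J. A. (2024). Parameter identifiability of a multitype pure-birth model of speciation. \emph{J. Comput. Biol.} \textbf{31}. arXiv:2206.09057.

Felsenstein, J. (1985). Phylogenies and the comparative method. \emph{Amer. Nat.} \textbf{125} 1--15.

FitzJohn, R. G. (2012). Diversitree: comparative phylogenetic analyses of diversification in R. \emph{Methods Ecol. Evol.} \textbf{3} 1084--1092.

FitzJohn, R. G., Maddison, W. P. and Otto, S. P. (2009). Estimating trait-dependent speciation and extinction rates from incompletely resolved phylogenies. \emph{Syst. Biol.} \textbf{58} 595--611.

Goldberg, E. E., Kohn, J. R., Lande, R., Robertson, K. A., Smith, S. A. and Igi\'c, B. (2010). Species selection maintains self-incompatibility. \emph{Science} \textbf{330} 493--495.

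Ho, L. S. T. and An\'e, C. (2013). Asymptotic theory with hierarchical autocorrelation: Ornstein--Uhlenbeck tree models. \emph{Ann. Statist.} \textbf{41} 957--981.

Ho, L. S. T., Dinh, V., Matsen, F. A. and Suchard, M. A. (2020). On the convergence of the maximum likelihood estimator for the transition rate under a 2-state symmetric model. \emph{J. Math. Biol.} \textbf{80} 1119--1138.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer, New York.

Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} \textbf{110} 177--245.

Jiang, J. (2013). The subset argument and consistency of MLE in GLMM: answer to an open problem and beyond. \emph{Ann. Statist.} \textbf{41} 177--195.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} \textbf{1} 38--53.

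Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} \textbf{16} 483--520.

Louca, S. and Pennell, M. W. (2020). Extant timetrees are consistent with a myriad of diversification histories. \emph{Nature} \textbf{580} 502--505.

Maaouia, F. and Touati, A. (2005). Identification of multitype branching processes. \emph{Ann. Statist.} \textbf{33} 2655--2694.

Maddison, W. P., Midford, P. E. and Otto, S. P. (2007). Estimating a binary character's effect on speciation and extinction. \emph{Syst. Biol.} \textbf{56} 701--710.

Pagel, M. (1994). Detecting correlated evolution on phylogenies: a general method for the comparative analysis of discrete characters. \emph{Proc. R. Soc. Lond. B} \textbf{255} 37--45.

Popovic, L. and Rivas, M. (2016). Topology and inference for Yule trees with multiple states. \emph{J. Math. Biol.} \textbf{73} 1251--1291.

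Rabosky, D. L. (2010). Extinction rates should not be estimated from molecular phylogenies. \emph{Evolution} \textbf{64} 1816--1824.

Rabosky, D. L. and Goldberg, E. E. (2015). Model inadequacy and mistaken inferences of trait-dependent speciation. \emph{Syst. Biol.} \textbf{64} 340--355.

Stadler, T. (2009). On incomplete sampling under birth--death models and connections to the sampling-based coalescent. \emph{J. Theoret. Biol.} \textbf{261} 58--66.

Stein, M. L. (1999). \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, New York.

Tarasov, S. and Uyeda, J. (2024). Nonidentifiability of state-dependent diversification models (SSEs) is ubiquitous but not problematic for phylogenetics. Preprint, bioRxiv.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press, Cambridge.

Weibel, J. (2024). Asymptotic properties of the maximum likelihood estimator for hidden Markov models indexed by binary trees. arXiv:2409.06295.

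\endgroup
\end{document}
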